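\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\imb}{\operatorname{imb}}
\newcommand{\lIPS}{\mathrm{IPS}_{\mathrm{LIN}'}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\para}[1]{\paragraph{#1}}

\title{\bf Hard Propositional Instances for\\ Multilinear Ideal Proof Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds for the Ideal Proof System (IPS) over multilinear formulas go back to Forbes, Shpilka, Tzameret and Wigderson. Their hard instances are algebraic equations, such as subset sum, that do not express propositional statements. Hakoniemi, Limaye and Tzameret recently found hard CNF formulas for IPS over read-once oblivious algebraic branching programs (roABPs) with one common variable order, and asked for the same for multilinear formulas.

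We give the first superpolynomial lower bound against multilinear-formula IPS for a propositional formula. The formula is an explicit conjunction of read-once $2$-DNFs in $N$ variables. Over every field, its linear IPS refutations require multilinear formulas of size $N^{\Omega(\log N)}$, with no restriction on depth. They require size $2^{N^{\Omega(1/\Delta)}}$ at product-depth $\Delta$, and size $2^{N^{\Omega(1)}}$ as sums of roABPs in arbitrarily many orders. The same formula has polynomial-size refutations in $\mathrm{Res}(2)$.

The proof forces a coefficient of \emph{almost full} rank, using a sparse graph on which reversible pebbling must occupy almost every node. We do not obtain a CNF formula. We show that the witness polynomial behind our proof has no counterpart for CNFs of small width.
\end{abstract}

\section{Introduction}

This work studies refutations of propositional formulas in the multilinear fragments of the Ideal Proof System (IPS). In IPS, introduced by Grochow and Pitassi~\cite{GP18}, unsatisfiability is certified by a Nullstellensatz identity whose coefficients are written as algebraic circuits. The hope behind the system is that lower bounds on circuits can be turned into lower bounds on propositional proofs.

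Multilinear formulas are a natural test of this hope, since superpolynomial lower bounds are known for them at every depth~\cite{Raz09}. Forbes, Shpilka, Tzameret and Wigderson~\cite{FSTW21} carried these bounds over to IPS. Their hard instance is a single equation $\sum_{i<j}z_{ij}x_ix_j=\beta$ in large characteristic, and it is hard because the reciprocal of its polynomial is a hard function on the Boolean cube. The translation of a propositional formula takes only the values $0$ and $1$, so it offers nothing to invert (see~\cite{HLT24} for a formal barrier). No propositional formula has been known to be hard for this fragment.

Hakoniemi, Limaye and Tzameret~\cite{HLT26} recently made the passage to propositional formulas for a different fragment. They constructed CNFs that are hard when all coefficients are read-once oblivious algebraic branching programs (roABPs) in one common variable order, and they list multilinear formulas first among the fragments left open. Their argument cuts every coefficient at the same position of the order. A multilinear formula has no such position.

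The current work gives hard propositional formulas for multilinear-formula IPS, at every depth and over every field. Our formulas are conjunctions of $2$-DNFs: each axiom is a disjunction of literals and of conjunctions of two literals. The question of~\cite{HLT26} concerns CNFs, and in that form it remains open. We begin with some background.

\para{Ideal Proof System.}
A linear IPS refutation of equations $f_1=\dots=f_m=0$ is an identity
\begin{equation}\label{eq:ips}
\sum_i g_i f_i+\sum_j q_j\cdot(x_j^2-x_j)=1 .
\end{equation}
We require the \emph{coefficients} $g_i$ to be written in a class $\mathcal C$, and we measure only their size. The polynomials $q_j$ are unrestricted. This system is denoted $\mathcal C$-$\lIPS$. Lower bounds for it apply also to the system $\mathcal C$-$\mathrm{IPS}_{\mathrm{LIN}}$ of~\cite{HLT26}, in which the $q_j$ must belong to $\mathcal C$ as well.

\para{Multilinear formulas and rank.}
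Split $2n$ variables into halves $Y$ and $Z$, and view a function as a $2^n\times 2^n$ matrix. For a lower bound against roABPs in a fixed order, any exponential rank suffices. Multilinear formulas are more demanding. A linear-size multilinear formula can have rank $2^{\Omega(n)}$ for a random split, and Raz's method applies only when the rank is very close to the maximum $2^n$. Known lifting theorems for propositional formulas lose a constant factor in the exponent of the rank. Our task is to lose almost nothing.

\subsection{Our Results}

\begin{theorem}[Main lower bound (informal); see Theorem~\ref{thm:main}]\label{thm:intro}
There is an explicit family of unsatisfiable formulas, each a conjunction of $2N+1$ read-once $2$-DNFs in $N$ variables, whose $\mathcal C$-$\lIPS$ refutations over any field have size
\begin{enumerate}
\item $N^{\Omega(\log N)}$, if $\mathcal C$ is the class of multilinear formulas;
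\item $2^{N^{\Omega(1/\Delta)}}$, if $\mathcal C$ is the class of multilinear formulas of product-depth $\Delta$;
\item $2^{N^{\Omega(1)}}$, if $\mathcal C$ is the class of sums of roABPs, each in its own variable order.
\end{enumerate}
\end{theorem}

These bounds have the same form as the best known lower bounds for computing explicit polynomials in the three models. Each axiom is both a linear-size multilinear formula of depth three and a width-$2$ roABP, so the instance lies inside every class for which it is hard. In particular, this is not a lower bound in the ``placeholder'' model.

To our knowledge, no superpolynomial lower bound for multilinear-formula IPS was known for any instance over $\F_2$, where every instance is Boolean. Our formulas are also very easy for other systems (Proposition~\ref{prop:upper}). It follows that, on $2$-DNF inputs, multilinear-formula IPS simulates neither $\mathrm{Res}(2)$ nor the dag-like multilinear proofs of Raz and Tzameret~\cite{RT08} of depth three.

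The proof has three steps:
\begin{enumerate}
\item a graph that is almost maximally hard to pebble;
\item a coefficient of almost full rank;
\item random partitions.
\end{enumerate}

\para{Pebbling.}
We construct a directed acyclic graph with $d$ nodes and in-degree $O(d^{5/6})$, on which the reversible pebble game must at some moment cover all but $O(d^{5/6})$ nodes. Both quantities must be polynomially smaller than $d$, because both enter the loss in rank.

\para{Almost full rank.}
The variables of our formula are the vertices of a second graph, a disjoint union of small tori. Each node of the pebbling graph owns a matching in this second graph. Call a node \emph{active} if both endpoints of one of its edges are set to $1$. The formula says that the last node is active, and that every active node has an active predecessor.

\begin{theorem}[Rank lower bound (informal); see Theorem~\ref{thm:rank}]
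Take an induced matching with $n$ edges that contains a few edges of every node. Put one endpoint of each edge in $Y$ and the other in $Z$, and set all other variables to $0$. Then every refutation has a coefficient of rank $2^{\,n-O(N^{6/7})}$.
\end{theorem}

\noindent\textit{Proof idea:}
We form a signed sum $W$ over the pebble configurations that can be reached while many nodes stay empty. The empty configuration makes the rank of $W$ at least $2^{n-1}$. When $W$ is multiplied by an axiom, configurations that differ by a legal move cancel. The survivors have few empty nodes and therefore depend on few variables. Multiplying~\eqref{eq:ips} by $W$ thus writes a matrix of nearly full rank as a sum of the coefficients, each multiplied entrywise by a matrix of rank $2^{O(N^{6/7})}$.

\para{Random partitions.}
Raz's argument, as it stands, tolerates a loss of at most about $2^{\sqrt N}$ in rank, which is less than ours. We therefore break a formula into products of polynomially many factors, each smaller than one torus. A random oriented induced matching unbalances a constant fraction of these factors. The resulting drop in rank exceeds our loss, and the failure probability is small enough for a union bound over all the products.

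\subsection{Connection to Previous Work}

\para{IPS lower bounds.}
After~\cite{FSTW21}, lower bounds for multilinear formulas were extended to positive characteristic in the placeholder model~\cite{HLT24} and to large fields of positive characteristic~\cite{BLRS25}. They were also used to separate multilinear fragments~\cite{BHLS26}. Constant-depth multilinear refutations were treated in~\cite{GHT22,BLRS25,EGLT26}, and sums of roABPs in~\cite{CGMS25}. All these works use algebraic instances.

\para{The rank method.}
Comparing the rank of a matrix with the ranks of its restrictions is due to Razborov~\cite{Razb90}. Robere, Pitassi, Rossman and Cook~\cite{RPRC16} and Pitassi and Robere~\cite{PR18} built such matrices from Nullstellensatz degree lower bounds. Through span-program interpolation~\cite{PS96}, their results underlie the lower bound of~\cite{HLT26}. The Nullstellensatz degree of a pebbling formula equals the reversible pebbling number~\cite{dRMNR21}, and our $W$ is the dual witness for this fact. What is new here is a version of this method that is tight up to a lower-order term in the exponent, with axioms that remain read-once. Our pebbling argument is an induction in the style of Paul, Tarjan and Celoni~\cite{PTC77}.

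\para{Multilinear lower bounds.}
The decompositions into products come from Raz~\cite{Raz09} and Raz and Yehudayoff~\cite{RY09}; see also~\cite{SY10}. Applying such decompositions repeatedly to obtain many factors appears in~\cite{CKSV16}. Imbalance caused by randomly oriented pairs is used in~\cite{DMPY12}, and induced matchings in formulas defined by graphs are used in~\cite{BCMS14}. We prove all the versions that we need.

\subsection{Concluding Discussion and Open Problems}

The main open problem is still to find a hard CNF. Naming each term of our formula by an extension variable does not help. The resulting CNF has a short multilinear refutation, which multiplies out the negated extension variables in topological order.

Proposition~\ref{prop:cnf} explains why our method stops at $2$-DNFs. Our witness $W$ has degree $\Omega(N)$, yet it agrees with a polynomial of degree $O(N^{6/7})$ wherever a given axiom fails. For CNFs of width $w$, the ratio of these two degrees is always $O(w^3)$. This excludes witnesses of our kind for narrow CNFs. It does not exclude other arguments.

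We also leave open lower bounds for dag-like multilinear proofs of unrestricted depth, and for refutations of individual degree greater than one. Multilinear circuits need a different measure, since small ones can have full rank under every split~\cite{RY08}.

\section{Preliminaries}

\subsection{Notation}
Logarithms are to base $2$. The field $\F$ is arbitrary, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

A \emph{$2$-DNF} is a disjunction of terms with at most two literals each. It is \emph{read-once} if no variable occurs in it twice. We translate $x$ to $x$, $\neg x$ to $1-x$, and a term to the product of its literals. A disjunction of terms $T_i$ is translated to the equation $\prod_i(1-T_i)=0$. For clauses this is the usual translation.

\subsection{Formulas, Branching Programs and Proofs}
A \emph{formula} is a tree whose leaves are variables or constants and whose gates, of unbounded fan-in, compute linear combinations or products. Its \emph{size} is the number of leaves. Its \emph{product-depth} is the largest number of product gates on a path from the root to a leaf.

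A formula is \emph{multilinear} if every gate computes a multilinear polynomial. By replacing some leaves with $0$, we may assume that the children of each product gate contain disjoint sets of variables~\cite[Proposition~2.1]{Raz09}. We do so throughout.

An \emph{roABP} of width $w$ computes the top-left entry of a product $A_1\cdots A_N$ of $w\times w$ matrices. The entries of $A_i$ are univariate polynomials, of any degree, in the $i$th variable of some order. In a \emph{sum of roABPs} every summand may use its own order, and the size is the sum of the widths.

\begin{definition}[\cite{GP18,FSTW21}]
A \emph{$\mathcal C$-$\lIPS$ refutation} of $f_1=\dots=f_m=0$ consists of polynomials $g_1,\dots,g_m$, written in the class $\mathcal C$, that satisfy~\eqref{eq:ips} for some polynomials $q_j$. Its size is the total size of the $g_i$.
\end{definition}

We use only the consequence that $\sum_i g_if_i=1$ on the Boolean cube. Until Section~\ref{sec:upper}, polynomials are regarded as functions on the cube.

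\subsection{Rank}
Let $Y$ and $Z$ be disjoint sets of variables. For a function $F$, set all variables outside $Y\cup Z$ to $0$, and arrange the values of $F$ in a matrix with rows indexed by $\{0,1\}^Y$ and columns by $\{0,1\}^Z$. Write $\rk(F)$ for the rank of this matrix. Then
\[
\rk(F+F')\le\rk(F)+\rk(F'),\qquad \rk(FF')\le\rk(F)\rk(F').
\]
If $F$ depends only on the variables in a set $U$, then $\rk(F)\le 2^{\min(|U\cap Y|,|U\cap Z|)}$.

Define $\imb(U)=|U\cap Y|-|U\cap Z|$. Suppose that $|Y|=|Z|=n$, that $X_0,\dots,X_t$ partition the variables, and that $F_j$ depends only on $X_j$. Since $\min(a,a')=(a+a'-|a-a'|)/2$, we obtain
\begin{equation}\label{eq:product-rank}
\rk(F_0F_1\cdots F_t)\le 2^{\,n-\frac12\sum_{j=1}^t|\imb(X_j)|}.
\end{equation}

\subsection{Reversible Pebbling}
Let $D$ be a directed acyclic graph, and let $P(v)$ be the set of immediate predecessors of a node $v$. A \emph{configuration} is a set $S$ of pebbled nodes. The other nodes are its \emph{holes}. If $P(v)\subseteq S$, we may \emph{move} $v$, that is, add $v$ to $S$ or remove it from $S$. A \emph{play} is a sequence of configurations, starting anywhere, in which each is obtained from the previous one by a move.

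\section{Almost Full Rank for a Fixed Partition}

Fix a prime $p\ge 11$.

\subsection{A Graph That Is Hard to Pebble}

The graph $D$ has $d=4p^6$ nodes $(i,a)$, where $i\in\{1,2,3,4\}$ and $a\in\F_p^6$. We call $a$ the \emph{address} of the node. Nodes with the same values of $i$ and $a_1$ form a \emph{block}, so there are $4p$ blocks of $p^5$ nodes each. List the blocks as $B_1,\dots,B_{4p}$ in lexicographic order, and order the nodes inside each block lexicographically. Let $v^*$ be the last node of $B_{4p}$. Put
\[
\omega(a,c)=\sum_{j=1}^3(a_jc_{j+3}-a_{j+3}c_j),
\]
a nondegenerate bilinear form with $\omega(a,a)=0$. The predecessors of $v=(i,a)$ are
\begin{itemize}
\item the nodes $(i',c)$ in earlier blocks with $\omega(a,c)=i'$; and
\item the nodes $(i,c)$ that precede $v$ in its own block and have $\omega(a,c)\notin\{1,2,3,4\}$.
\end{itemize}

\begin{lemma}\label{lem:dag}
The graph $D$ has the following properties.
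\begin{enumerate}
\item For every $v$ we have $|P(v)|\le 5p^5$, and the nodes of $P(v)\cup\{v\}$ have distinct addresses.
\item All but at most $4p^4$ of the nodes that precede $v$ in its own block belong to $P(v)$.
\item For any $p^4$ nodes of one block, all but at most $4p^4$ nodes of the earlier blocks are predecessors of at least one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v=(i,a)$. It has at most $4p^5$ predecessors of the first kind and at most $p^5$ of the second. The value $\omega(a,c)$ determines the first coordinate of a predecessor with address $c$, so there is at most one such predecessor. No predecessor has address $a$, because $\omega(a,a)=0$ and $v$ does not precede itself.

(2) On the affine hyperplane $\{c:c_1=a_1\}$, the affine function $c\mapsto\omega(a,c)$ vanishes at $a$. Hence it is either identically zero or takes each value exactly $p^4$ times.

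(3) Let $A$ be the set of the $p^4$ addresses, and fix $i'$. Let $C$ be the set of addresses $c$ such that $(i',c)$ lies in an earlier block and is not a predecessor of any of the given nodes. Then $\omega(a,c)\ne i'$ on $A\times C$.

Let $\psi$ be a nontrivial complex additive character of $\F_p$. For $\lambda\neq0$, the matrix $(\psi(\lambda\omega(a,c)))_{a,c}$ has orthogonal rows of norm $p^3$. Therefore
\[
0=\sum_{\lambda\in\F_p}\ \sum_{a\in A,\,c\in C}\psi\bigl(\lambda(\omega(a,c)-i')\bigr)\ \ge\ |A||C|-(p-1)p^3\sqrt{|A||C|}.
\]
Thus $|A||C|\le p^8$, and so $|C|\le p^4$. Now sum over the four values of $i'$.
\end{proof}

Call a node a \emph{permanent hole} of a play if it is a hole in all configurations of the play. Let $V_j=B_1\cup\dots\cup B_j$.

\begin{lemma}\label{lem:holes}
If a play has $u$ permanent holes in $V_j$, then one of its configurations has at most $u+9p^4j$ holes in $V_j$.
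\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ is trivial. Let $u'$ and $u''$ be the numbers of permanent holes in $V_{j-1}$ and in $B_j$.

Suppose first that fewer than $p^4$ nodes of $B_j$ are ever moved. Then $B_j$ has at most $u''+p^4$ holes at all times, and the induction hypothesis for the same play gives the claim.

Otherwise, let $v$ be the last node in the order of $B_j$ that is ever moved. Choose a move of $v$, and let $\tau$ be the moment just before or just after that move at which $v$ is pebbled. The nodes after $v$ in $B_j$ never move, so any holes among them are permanent. At time $\tau$, all but at most $4p^4$ of the nodes before $v$ in $B_j$ are pebbled, by Lemma~\ref{lem:dag}(2). Hence $B_j$ has at most $u''+4p^4$ holes at time $\tau$.

Extend the time interval $\{\tau\}$ one step at a time, in either direction, until exactly $p^4$ distinct nodes of $B_j$ are moved within it. Throughout the resulting subplay, $B_j$ has at most $u''+5p^4$ holes. Every predecessor of a moved node is pebbled at some time in the subplay. By Lemma~\ref{lem:dag}(3), the subplay has at most $4p^4$ permanent holes in $V_{j-1}$.

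By induction, one configuration of the subplay has at most $4p^4+9p^4(j-1)$ holes in $V_{j-1}$. That configuration has at most $u''+9p^4j$ holes in $V_j$.
\end{proof}

Set $\delta=38p^5$, and note that $\delta<d$.

\begin{corollary}\label{cor:pebbling}
Every play that starts from the empty configuration and pebbles $v^*$ contains a configuration with at most $\delta$ holes.
\end{corollary}

\begin{proof}
When $v^*$ is first pebbled, at least $p^5-4p^4\ge p^4$ nodes of the last block are pebbled, by Lemma~\ref{lem:dag}(2). All of them have been moved. So the play has at most $4p^4$ permanent holes in the last block, and at most $4p^4$ in the other blocks by Lemma~\ref{lem:dag}(3). Lemma~\ref{lem:holes} with $j=4p$ gives a configuration with at most $8p^4+36p^5\le\delta$ holes.
\end{proof}

\subsection{The Hard Instance}

Let $\ell=2\lceil\sqrt p\,\rceil$ and $b=\ell^2/2$, so that $2p\le b\le 8p$. Let $G$ be the disjoint union of $p^6$ copies of the torus grid $\mathbb Z_\ell\times\mathbb Z_\ell$, one for each address. The vertices of $G$ are our variables. They form a set $X$ of size
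\[
N=2bp^6=\Theta(p^7).
\]

Since $\ell$ is even, the edges of a torus split into four perfect matchings of $b$ edges each: the horizontal edges at even positions, those at odd positions, and likewise for the vertical edges. For a node $v=(i,a)$ of $D$, let $M_v$ be the $i$th of these matchings in the torus with address $a$.

\begin{definition}
The formula $\Psi_p$ is the conjunction of the $2$-DNFs
\begin{align*}
&\neg x\vee\neg x'\vee\bigvee_{u\in P(v)}\ \bigvee_{\{y,y'\}\in M_u}(y\wedge y')
&&\text{for every node $v$ and every $\{x,x'\}\in M_v$},\\
&\bigvee_{\{y,y'\}\in M_{v^*}}(y\wedge y').
\end{align*}
\end{definition}

There are $m=2N+1$ axioms. By Lemma~\ref{lem:dag}(1), the matchings that appear in one axiom lie in different tori, so every axiom is read-once. The formula is unsatisfiable: by induction along $D$, the axioms of the first kind imply that no edge has both endpoints true, which contradicts the last axiom.

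For an edge $e=\{x,x'\}$ write $x_e=xx'$, and put
\[
h_v=\prod_{e\in M_v}(1-x_e).
\]
The translations of the axioms are then
\[
f_e=x_e\prod_{u\in P(v)}h_u\quad(e\in M_v),\qquad f_*=h_{v^*}.
\]

\subsection{The Rank Lower Bound}

A matching $\mu$ in $G$ is \emph{induced} if no other edge of $G$ joins two of its vertices. A \emph{split} is an induced matching with an orientation of each of its edges. It determines the set $Y$ of tails, the set $Z$ of heads, and the number $n=|Y|=|Z|$. A split is \emph{good} if $k_v:=|\mu\cap M_v|\ge\log(2d)$ for every node $v$.

\begin{theorem}[Rank lower bound]\label{thm:rank}
Suppose that $\sum_i g_if_i=1$ on the Boolean cube, where the $f_i$ are the axioms of $\Psi_p$. Then for every good split, some coefficient satisfies $\rk(g_i)\ge 2^{\,n-O(p^6)}$.
\end{theorem}

\begin{proof}
Let $\cR$ be the set of configurations reachable from the empty one by a play in which every configuration has more than $\delta$ holes. Then $\emptyset\in\cR$. By Corollary~\ref{cor:pebbling}, no member of $\cR$ contains $v^*$. Define
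\[
W=\sum_{S\in\cR}(-1)^{|S|}\,W_S,\qquad\text{where}\quad W_S=\prod_{u\notin S}(1-h_u).
\]

\emph{The rank of $W$ is large.}
Since $\mu$ is induced, setting the variables outside $Y\cup Z$ to $0$ turns $h_v$ into $\prod_{e\in\mu\cap M_v}(1-x_e)$. These functions use disjoint sets of variables for different $v$. The matrix of $h_v$ on its own variables is the $k_v$-fold Kronecker power $H_v$ of $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, which is invertible over every field.

Let $J_v$ be the all-ones matrix of the same order. The matrix of $W_S$ is the Kronecker product of $J_v$ for $v\in S$ and of $J_v-H_v$ for $v\notin S$. Choose a $(2^{k_v}-1)\times 2^{k_v}$ matrix $Q_v$ of full row rank with $Q_vJ_v=0$. Multiplying on the left by $\bigotimes_vQ_v$ annihilates $W_S$ for all $S\ne\emptyset$, and maps $W_\emptyset$ to $\pm\bigotimes_vQ_vH_v$. Hence
\[
\rk(W)\ \ge\ \prod_v(2^{k_v}-1)\ \ge\ 2^n\Bigl(1-\sum_v2^{-k_v}\Bigr)\ \ge\ 2^{n-1}.
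\]

\emph{The rank of each $f_iW$ is small.}
On the cube we have $h_u(1-h_u)=0$. Every $W_S$ with $S\in\cR$ has the factor $1-h_{v^*}$, so $f_*W=0$.

Now let $e\in M_v$. Then $f_eW_S=0$ unless $P(v)\subseteq S$. Moreover $x_e(1-h_v)=x_e$, so $f_eW_S=f_eW_{S\cup\{v\}}$ for every $S$. Suppose that $P(v)\subseteq S$ and $v\notin S$. If $S\cup\{v\}\in\cR$, then $S\in\cR$. Conversely, if $S\in\cR$ has at least $\delta+2$ holes, then $S\cup\{v\}\in\cR$. Whenever both configurations lie in $\cR$, their terms cancel. Thus
\begin{equation}\label{eq:boundary}
f_eW=f_e\sum_{S\in\cR_v}(-1)^{|S|}W_S,
\end{equation}
where $\cR_v$ is the set of $S\in\cR$ that contain $P(v)$, omit $v$, and have exactly $\delta+1$ holes.

There are at most $d^{\,\delta+1}$ such configurations. For each of them, $f_eW_S$ depends only on the endpoints of at most $5p^5+\delta+1$ matchings $M_u$, each with $2b$ endpoints. Therefore
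\[
\rk(f_eW)\le d^{\,\delta+1}\,2^{\,2b(5p^5+\delta+1)}=2^{O(p^6)}.
\]

\emph{Conclusion.}
Multiplying the refutation by $W$ gives $W=\sum_ig_i\cdot f_iW$. Hence
\[
2^{n-1}\le m\cdot 2^{O(p^6)}\cdot\max_i\rk(g_i).\qedhere
\]
\end{proof}

\section{Lower Bounds for Multilinear Refutations}

From now on $p$ is sufficiently large.

\begin{definition}
A \emph{$t$-shape} is a partition $X_0,X_1,\dots,X_t$ of $X$ with $\sqrt b\le|X_j|\le b$ for all $j\ge1$. The set $X_0$ is arbitrary and may be empty. A \emph{$t$-product} of this shape is a function $F_0F_1\cdots F_t$ in which $F_j$ depends only on $X_j$.
\end{definition}

We first show that a random split unbalances any given shape. We then decompose small refutations into $t$-products.

\subsection{Random Splits}

A \emph{boundary edge} of $U\subseteq X$ is an edge of $G$ with exactly one endpoint in $U$.

\begin{lemma}\label{lem:iso}
Every $U\subseteq X$ with $|U|\le b$ has at least $\sqrt{|U|}$ boundary edges.
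\end{lemma}

\begin{proof}
The square root is subadditive, so we may assume that $U$ lies in one torus. A row or column that $U$ meets but does not fill contains at least two boundary edges.

Suppose that $U$ fills a row. Then it meets all $\ell$ columns and fills at most $\ell/2$ of them, which gives at least $\ell\ge\sqrt{|U|}$ boundary edges. The case in which $U$ fills a column is symmetric. Otherwise $U$ fills no row or column, and it meets at least $\sqrt{|U|}$ rows or at least $\sqrt{|U|}$ columns.
\end{proof}

Call two distinct edges \emph{close} if they share an endpoint or are joined by an edge. Since $G$ is $4$-regular, each edge is close to at most $24$ others. The \emph{neighbourhood} of an edge consists of the edge itself and the edges close to it. Two edges are \emph{far apart} if their neighbourhoods are disjoint. Each edge fails to be far apart from at most $624$ others. We may therefore fix a colouring of the edges with $625$ colours in which any two edges of the same colour are far apart.

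The \emph{random split} is defined as follows. Mark each edge with probability $1/2$ and give it a uniformly random orientation, making all choices independently. Let $\mu$ consist of the marked edges that are not close to any marked edge. This is an induced matching.

\begin{lemma}\label{lem:random}
There is a constant $c>0$ such that the following hold.
\begin{enumerate}
\item The random split is good with probability at least $3/4$.
\item For every $t\geq1$ and every $t$-shape, with probability at least $1-p^{-ct}$,
\[
\sum_{j=1}^t|\imb(X_j)|\ge c\,t\,p^{1/16}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $M_v$ contains at least $b/625$ edges of one colour. These edges belong to $\mu$ independently, each with probability at least $2^{-25}$. By the Chernoff bound, $k_v=\Omega(p)$ except with probability $2^{-\Omega(p)}$. Take a union bound over the $4p^6$ nodes.

(2) Let $\beta=b^{1/4}$. By Lemma~\ref{lem:iso}, each $X_j$ with $j\ge1$ has at least $\beta$ boundary edges.

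\emph{Choosing sets to test.}
Let $I$ be a uniformly random subset of $\{1,\dots,t\}$. Given that $j\in I$, each boundary edge of $X_j$ leaves $\bigcup_{i\in I}X_i$ with probability at least $1/2$. By Markov's inequality, with probability at least $1/3$ at least a quarter of them do. So for some $I$, at least $t/6$ indices $j\in I$ have at least $\beta/4$ such edges.

Now apply the pigeonhole principle twice to the colours. We obtain a set $K$ of at least $t/3750$ indices, and for each $j\in K$ a set $E_j$ of at least $\beta/2500$ edges, with two properties. Every edge of $E_j$ joins $X_j$ to a vertex outside $\bigcup_{i\in K}X_i$. All edges of $\bigcup_{j\in K}E_j$ have the same colour. Call these edges \emph{special}. They are chosen before the random split.

\emph{Exposing the other edges.}
Expose the marks and orientations of all non-special edges. Call a special edge \emph{free} if no edge close to it is marked. This is now determined, since no two special edges are close. Let $\varphi_j$ be the number of free edges in $E_j$. Special edges are free independently, each with probability at least $2^{-24}$. So the $\varphi_j$ are independent, and $\varphi_j=\Omega(\beta)$ except with probability $2^{-\Omega(\beta)}$.

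Next expose the marks of the special edges that are not free. This determines which edges belong to $\mu$, apart from the free ones. Indeed, a marked edge is never close to a free edge.

Each free edge of $E_j$ now adds $0$, $1$ or $-1$ to $\imb(X_j)$, with probabilities $\frac12,\frac14,\frac14$. It does not affect $\imb(X_i)$ for any other $i\in K$. Conditioned on what has been exposed, the variables $\imb(X_j)$ for $j\in K$ are therefore independent. Each is a translate of a binomial variable with $2\varphi_j$ fair trials, so
\[
\Pr\bigl[\,|\imb(X_j)|<\beta^{1/4}\bigm|\text{exposed data}\,\bigr]\ \le\ \pi_j:=\min\bigl(1,\ 3\beta^{1/4}/\sqrt{\varphi_j}\bigr),
\]
where $\pi_j=1$ if $\varphi_j=0$.

\emph{Conclusion.}
The $\pi_j$ are independent and have expectation $O(\beta^{-1/4})$. Hence the probability that $|\imb(X_j)|<\beta^{1/4}$ for at least half of the indices $j\in K$ is at most
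\[
2^{|K|}\cdot O(\beta^{-1/4})^{|K|/2}\le\beta^{-|K|/10}.
\]
Outside this event, the sum in the lemma is at least $|K|\beta^{1/4}/2$. The claim follows because $\beta\ge p^{1/4}$ and $|K|\ge t/3750$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that every coefficient of a refutation of $\Psi_p$ is a sum of at most $T$ functions that are $t$-products, and that at most $T'$ shapes occur altogether. Then
\[
T'\ge\tfrac12\,p^{ct}\qquad\text{or}\qquad\log T\ge\tfrac12\,c\,t\,p^{1/16}-O(p^6).
\]
\end{proposition}

\begin{proof}
Suppose that $T'<\frac12p^{ct}$. By Lemma~\ref{lem:random} and a union bound, some good split satisfies the inequality of Lemma~\ref{lem:random}(2) for every shape that occurs. For this split,~\eqref{eq:product-rank} shows that every coefficient has rank at most $T\cdot2^{\,n-ctp^{1/16}/2}$. Compare this with Theorem~\ref{thm:rank}.
\end{proof}

\subsection{Decomposing Multilinear Formulas}

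A \emph{$U$-formula} is a multilinear formula whose variables lie in the set $U$. To each gate of a $U$-formula $\Phi$ we assign a set that contains the variables below that gate. The root receives $U$. The children of a sum gate receive the set of that gate. The set of a product gate is partitioned among its children.

We use walks that start at the root. At a sum gate, a walk branches to all children. At a product gate, it either stops or continues to one child. It always stops at a leaf. By distributivity, $\Phi$ is then a linear combination with one term for each stopping point. That term is the product of the subformula at the stopping point and of the siblings passed at product gates on the way. The subformulas at different stopping points are disjoint.

\begin{lemma}\label{lem:split}
Let $|U|\ge2$, and let $\Phi$ be a $U$-formula of size $s$ and product-depth at most $\Delta$, where $\Delta\ge1$. Then $\Phi$ is a linear combination of products $\Phi_i\Phi_i'$ with the following properties.
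\begin{itemize}
\item $\Phi_i$ is a $U_i$-formula and $\Phi'_i$ is a $(U\setminus U_i)$-formula, where $|U|/3\le|U_i|\le2|U|/3$.
\item Both formulas have product-depth at most $\Delta$.
\item Each $\Phi_i'$ has size at most $s$, and the sizes of the $\Phi_i$ add up to at most $s$.
\end{itemize}
\end{lemma}

\begin{proof}
At a product gate, continue to the child whose set has size greater than $2|U|/3$, and stop if there is none.

At a stopping product gate, some group of children has total set size between $|U|/3$ and $2|U|/3$. Take a single child of set size at least $|U|/3$ if there is one, and otherwise add children greedily. Let $\Phi_i$ be the product of this group.

At a leaf, let $\Phi_i$ be the leaf. Let $U_i$ be a subset of its set of size $\lceil|U|/3\rceil$ that contains its variable, if it has one.

In both cases, $\Phi_i'$ is the product of the remaining factors of the term, or $1$ if there are none. Each of these factors is a child of a product gate, so it has product-depth at most $\Delta-1$.
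\end{proof}

\begin{lemma}\label{lem:decompose}
Every $X$-formula of size $s$ is a sum of at most $s^{12p^6}$ functions that are $t$-products, with $t=2p^6\theta$, in each of the following cases:
\begin{enumerate}
\item $\theta=\lfloor\frac12\log_3b\rfloor-1$;
\item the formula has product-depth at most $\Delta$, where $\Delta\geq1$, and $\theta$ is a positive integer with $(2\theta)^{\Delta+1}\le\sqrt b/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} repeatedly, as long as some factor of some term has a set of more than $b$ variables. All sets keep more than $b/3$ variables. So each final term has between $N/b=2p^6$ and $3N/b=6p^6$ factors. Every application replaces one term by at most $s$ terms, so there are at most $s^{6p^6}$ final terms. Each of their factors is a $U$-formula of size at most $s$, with $b/3<|U|\le b$ and with the original bound on product-depth.

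We claim that such a $U$-formula is a sum of at most $s$ products of functions on disjoint subsets of $U$, where in each product $\theta$ of the subsets have size at least $\sqrt b$. The lemma follows from the claim by multiplying out, keeping $2p^6\theta$ of these subsets in each product, and merging all other factors into $F_0$.

\emph{Case 1.}
Apply Lemma~\ref{lem:split} for $\theta$ rounds, each time to the formulas $\Phi_i$ of the previous round. The total size of the $\Phi_i$ never increases, so there are at most $s$ terms. The factor $\Phi'_i$ split off in round $j\le\theta$ has a set of size at least $|U|/3^j\ge b/3^{\theta+1}\ge\sqrt b$.

\emph{Case 2.}
At a product gate whose set has size $r$, continue to a child whose set has size at least $r/(2\theta)$, and stop if there is none. There are at most $s$ stopping points. At each of them, the size $r$ of the set satisfies
\[
r\ge|U|/(2\theta)^\Delta\ge2\theta\sqrt b.
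\]
At a stopping product gate, all children have sets of size less than $r/(2\theta)$. We can thus form $\theta$ disjoint groups of children greedily, each of total set size in $[r/(2\theta),\,r/\theta)$. At a leaf, partition its set into $\theta$ parts of size at least $\sqrt b$, and view the leaf as the product of itself and copies of the constant $1$.
\end{proof}

\subsection{The Main Lower Bound}

\begin{theorem}[Main lower bound]\label{thm:main}
Let $\F$ be any field and let $p$ be a sufficiently large prime. Consider any $\lIPS$ refutation of the $N$-variable formula $\Psi_p$ over $\F$.
\begin{enumerate}
\item If its coefficients are multilinear formulas, then one of them has size $N^{\Omega(\log N)}$.
\item If its coefficients are multilinear formulas of product-depth at most $\Delta$, where $\Delta\ge1$, then one of them has size at least $2^{N^{1/(30\Delta)}}$.
\item If its coefficients are sums of roABPs in arbitrary orders, then its size is $2^{\Omega(N^{1/112})}$.
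\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that all coefficients are multilinear formulas of size at most $s$, and let $\theta\ge1$ be as in Lemma~\ref{lem:decompose}. Apply Proposition~\ref{prop:criterion} with $t=2p^6\theta$, $T=s^{12p^6}$ and $T'=mT$. It gives
\[
12p^6\log s\ge 2cp^6\theta\log p-\log(2m)\qquad\text{or}\qquad 12p^6\log s\ge cp^6\theta\,p^{1/16}-O(p^6).
\]
In both cases
\begin{equation}\label{eq:final}
\log s=\Omega(\theta\log p).
\end{equation}

(1) Take $\theta=\lfloor\frac12\log_3b\rfloor-1=\Omega(\log p)$ in~\eqref{eq:final}, and recall that $N=\Theta(p^7)$.

(2) Put $\lambda=(\sqrt b/3)^{1/(\Delta+1)}$. For large $p$ we have $\sqrt b/3\ge N^{1/15}$, and hence $\lambda\ge N^{1/(30\Delta)}$. If $\lambda<2$, the claim follows from (1). Otherwise take $\theta=\lfloor\lambda/2\rfloor\ge\lambda/4$. Then~\eqref{eq:final} gives $\log s\ge\lambda$.

(3) Let $s$ be the size of the refutation and put $t=2p^6$. Cut the order of each roABP into $t$ intervals of $b$ variables. This is a $t$-shape with $X_0=\emptyset$. Summing over the matrix indices at the $t-1$ cuts writes an roABP of width at most $s$ as a sum of at most $s^{t-1}$ products of this one shape.

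There are at most $s$ roABPs in the refutation. So Proposition~\ref{prop:criterion} applies with $T=s^t$ and $T'=s$. It gives $s\ge\frac12p^{ct}$ or $\log s=\Omega(p^{1/16})$. In both cases $\log s=\Omega(N^{1/112})$.
\end{proof}

\section{Upper Bounds and the Case of CNF Formulas}\label{sec:upper}

\subsection{Short Refutations of the Hard Instance}

The system $\mathrm{Res}(2)$ extends resolution to lines that are $2$-DNFs~\cite{Kra01}. In the multilinear proofs of~\cite{RT08}, every line is a multilinear formula. One may form linear combinations of lines, and multiply a line by any polynomial for which the product is multilinear.

\begin{proposition}\label{prop:upper}
The formula $\Psi_p$ has a $\mathrm{Res}(2)$ refutation with $O(N^2)$ lines. It also has a dag-like multilinear refutation with $O(N^2)$ lines, each a read-once formula of depth at most three.
\end{proposition}

\begin{proof}
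Proceed along $D$, deriving the clause $\neg x\vee\neg x'$ for each edge $\{x,x'\}\in M_v$. To do so, take the axiom of this edge and cut each of its terms $y\wedge y'$ against the clause $\neg y\vee\neg y'$ derived earlier. Finally, cut all terms of the last axiom in the same way.

In algebraic form, such a cut derives $Q$ from $Q\cdot(1-x_e)$ and $x_e$, where $Q$ does not contain the endpoints of $e$. Multiply $x_e$ by $Q$ and add the result to the first premise.
\end{proof}

\subsection{No Comparable Witness Exists for Narrow CNFs}

By~\eqref{eq:boundary}, our witness $W$ agrees with a polynomial of degree $O(N^{6/7})$ on the assignments that falsify any one axiom. On the other hand, after the restriction given by a good split, its multilinear expansion contains the product of all $2n$ remaining variables. Since $n$ can be $\Omega(N)$, the degree of $W$ is $\Omega(N)$. We show that such a polynomial gap is impossible for narrow clauses.

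For a clause $C$, let $R_C$ be the operator on multilinear polynomials that substitutes the falsifying values for the variables of $C$.

\begin{proposition}\label{prop:cnf}
Let $F$ be an unsatisfiable CNF of width at most $w$. Let $W$ be a multilinear polynomial, over any field, with $\deg R_CW\le k$ for every clause $C$ of $F$. Then $\deg W\le k+w^2(w+k)$.
\end{proposition}

\begin{proof}
We use induction on $w$. If $F$ contains the empty clause, then $\deg W\le k$. This covers the case $w=0$, so assume from now on that all clauses are nonempty.

Suppose first that $F$ has $w+k+1$ clauses $C_i$ on pairwise disjoint sets of variables. The operators $R_i=R_{C_i}$ commute with each other and do not increase degree. Put
\[
E=\prod_i(1-R_i)\,W.
\]
Then $\deg(W-E)\le k$, and $R_iE=0$ for all $i$.

Let $C$ be any clause of $F$. The polynomial $R_CE=R_CW-R_C(W-E)$ has degree at most $k$. At least $k+1$ of the clauses $C_i$ share no variable with $C$. For these indices $R_iR_CE=R_CR_iE=0$, so $R_CE$ is fixed by the product of the corresponding operators $1-R_i$.

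That product annihilates every monomial of degree at most $k$, because such a monomial avoids the variables of one of these clauses. Hence $R_CE=0$. Every assignment falsifies some clause, so $E=0$ and $\deg W\le k$.

Otherwise, a maximal family of variable-disjoint clauses has at most $w+k$ members. Its set $H$ of variables has size at most $w(w+k)$ and meets every clause. Each assignment to $H$ leaves an unsatisfiable CNF of width at most $w-1$, and the restriction of $W$ satisfies the hypothesis for that CNF. Therefore
\[
\deg W\le w(w+k)+k+(w-1)^2(w-1+k)\le k+w^2(w+k).\qedhere
\]
\end{proof}

\end{document}
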